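\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite,hyperref}
\usepackage{tikz}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem*{ai}{Acknowledgements and AI Declaration}

\title{A Case-Free Disproof of the\\ Partial List Colouring Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Noel disproved the Partial List Colouring Conjecture with a $3$-choosable graph on $14$ vertices of which only $9$ can be coloured from certain lists of size two. We give a shorter proof that his graph is $3$-choosable. It has no case distinction and uses one run of the greedy algorithm, together with the fact that four triangles cannot cover the edges of $K_{3,3}$.
\end{abstract}

\section{Introduction}

In a proper $k$-colouring of an $n$-vertex graph, some $\ell$ of the colours account for at least $\ell n/k$ vertices. The \emph{Partial List Colouring Conjecture} of Albertson, Grossman and Haas~\cite{AGH} proposed a version of this for lists: when the list chromatic number is $k$ and every vertex has a list of $\ell<k$ colours, at least $\ell n/k$ vertices should be properly colourable from their lists.

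Chappell~\cite{Chappell} obtained this bound up to a factor of $6/7$. The bound itself is valid when $\ell$ divides $k$, by work of Haas, Hanson and MacGillivray~\cite{HHM}, and for claw-free, chordless and series-parallel graphs, by work of Janssen, Mathew and Rajendraprasad~\cite{JMR}. Kaul, Mudrock and Pelsmajer~\cite{KMP} refuted its analogue for correspondence colouring. The conjecture was settled in September 2026 by Noel~\cite{Noel}, who credits ChatGPT 6 Astra Ultra with finding the following example.

\begin{thm}[Noel~\cite{Noel}]
\label{th:main}
Some graph on $14$ vertices with list chromatic number $3$ has a $2$-list assignment from which no more than $9$ vertices can be properly coloured.
\end{thm}

The conjecture would have guaranteed $\lceil 28/3\rceil=10$ vertices. Most of the proof in~\cite{Noel} goes into showing that the graph is $3$-choosable, and this is the part that we simplify. That proof treats intersecting and disjoint lists at two special vertices separately, and in each case it works out the sizes of the remaining lists before extending the colouring. Here the first case disappears, and so does the bookkeeping of remaining lists. We ask only where the greedy algorithm can get stuck, and the disjointness comes out as a consequence.

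The gain is modest, since the original proof is already short. In particular, we do not have a new example: the graph, the lists, the argument for the bound of $9$ and the final count $4\cdot2<9$ all come from~\cite{Noel}. The next section contains the whole proof, followed by two remarks on which it does not depend.

\section{The Counterexample}

For each $a\in\{1,2\}$ and $b\in\{3,4\}$, take a triangle on three new vertices $x_{ab},y_{ab},z_{ab}$ and give all three the list $\{a,b\}$. Add a vertex $s$ with list $\{1,2\}$ and a vertex $t$ with list $\{3,4\}$, and join both to every $x_{ab}$ and every $y_{ab}$. Call the resulting $14$-vertex graph $G$; see Figure~\ref{fig:graph}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.7pt}]
  \node[v,label=left:{$s$}]         (s) at (-2.6,0.8)  {};
  \node[v,label=left:{$t$}]         (t) at (-2.6,-0.8) {};
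  \node[v,label=above:{$x_{ab}$}]   (x) at (0,0.8)     {};
  \node[v,label=below:{$y_{ab}$}]   (y) at (0,-0.8)    {};
  \node[v,label=right:{$z_{ab}$}]   (z) at (1.4,0)     {};
  \draw (s)--(x) (s)--(y) (t)--(x) (t)--(y);
  \draw[thick] (x)--(y)--(z)--(x);
\end{tikzpicture}
\caption{The graph $G$ consists of four copies of this graph, glued at $s$ and $t$.}
\label{fig:graph}
\end{figure}

A partial proper colouring from these lists misses a vertex of each of the four triangles. It also misses a fifth vertex: either $s$ or $t$ is uncoloured, or they have colours $a$ and $b$ and then both $x_{ab}$ and $y_{ab}$ are uncoloured. So at most $9$ vertices are coloured and, in particular, $G$ is not $2$-choosable.

Now suppose that $G$ has no proper colouring from some $3$-list assignment $M$. Give $s$ and $t$ arbitrary colours $c\in M(s)$ and $d\in M(t)$, and colour each triangle greedily in the order $y_{ab},x_{ab},z_{ab}$. Only the vertices $x_{ab}$ have three earlier neighbours, so we get stuck at one of them, and $c$ and $d$ are two different colours of its list. As $c$ and $d$ were arbitrary, $M(s)$ and $M(t)$ are the sides of a $K_{3,3}$ whose nine edges are covered by the four triples $M(x_{ab})$. But three vertices of a bipartite graph span at most two edges, and $4\cdot 2<9$. Hence $G$ is $3$-choosable, and Theorem~\ref{th:main} is proved.\qed

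\medskip

Our first remark is that the same argument refutes the conjecture whenever $k$ is odd, $\ell$ is even and $k/2<\ell<k$. Enlarge each triangle to a $k$-clique by replacing $y_{ab}$ with $k-2$ vertices, all joined to $s$ and $t$, and replace each of the four colours with its own set of $\ell/2$ colours. At most $\ell$ vertices of each clique can be coloured. If $s$ and $t$ are both coloured, then the clique whose list contains their two colours has at most $\ell-1$ coloured vertices. So at most $4\ell+1<(4k+2)\ell/k$ of the $4k+2$ vertices are coloured. With lists of size $k$, the greedy algorithm can again get stuck only at some $x_{ab}$, which has exactly $k$ earlier neighbours. An uncolourable $k$-list assignment would therefore give four $k$-sets covering the edges of $K_{k,k}$. This is impossible, because each spans at most $\lfloor k^2/4\rfloor<k^2/4$ edges. The graph contains $K_k$, so its list chromatic number is exactly $k$.

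Our second remark concerns the most obvious way to simplify further, which would be to find an example whose vertices can be ordered so that each has at most two earlier neighbours. Such an example exists for correspondence colouring~\cite{KMP}, but none exists for lists. To see this, take an $n$-vertex graph ordered in this way, with lists $\{a_v,b_v\}$ of integers, where $a_v<b_v$. We build three partial colourings, indexed by $\mathbb{Z}_3$, in the spirit of list packing~\cite{CCDK} and group colouring~\cite{JLPT}. For each vertex $v$ in turn, choose $\varphi(v)\in\mathbb{Z}_3$, and give $v$ the colour $a_v$ in colouring $\varphi(v)$ and the colour $b_v$ in colouring $\varphi(v)+1$. An earlier neighbour $u$ rules out at most one value of $\varphi(v)$. Indeed, if the two lists are equal, then it rules out only $\varphi(u)$; otherwise they share at most one colour, which $u$ receives in just one of the colourings. So all three colourings can be kept proper. Each vertex is coloured in two of them, and thus one of them colours at least $2n/3$ vertices.

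\begin{ai}
The construction and the counting idea are taken from~\cite{Noel}. This note was written by an AI model. None of its arguments relies on computation.
\end{ai}

\begin{thebibliography}{9}

\bibitem{AGH}
M.~O. Albertson, S.~Grossman and R.~Haas.
Partial list colorings.
\emph{Discrete Math.} 214 (2000), 235--240.

\bibitem{CCDK}
S.~Cambie, W.~Cames van Batenburg, E.~Davies and R.~J. Kang.
Packing list-colourings.
arXiv:2110.05230.

\bibitem{Chappell}
G.~G. Chappell.
A lower bound for partial list colorings.
\emph{J. Graph Theory} 32 (1999), 390--393.

\bibitem{HHM}
R.~Haas, D.~Hanson and G.~MacGillivray.
Bounds for partial list colourings.
\emph{Ars Combin.} 67 (2003), 27--31.

\bibitem{JLPT}
F.~Jaeger, N.~Linial, C.~Payan and M.~Tarsi.
Group connectivity of graphs---a nonhomogeneous analogue of nowhere-zero flow properties.
\emph{J. Combin. Theory Ser. B} 56 (1992), 165--182.

\bibitem{JMR}
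J.~Janssen, R.~Mathew and D.~Rajendraprasad.
Partial list colouring of certain graphs.
\emph{Electron. J. Combin.} 22(3) (2015), P3.41.

\bibitem{KMP}
H.~Kaul, J.~A. Mudrock and M.~J. Pelsmajer.
Partial DP-coloring of graphs.
arXiv:2003.02687.

\bibitem{Noel}
J.~A. Noel.
The Partial List Colouring Conjecture is false.
arXiv:2609.23291, 2026.

\end{thebibliography}

\end{document}
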